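\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\DB}{\underline{\Omega}^0}
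\newcommand{\one}{\mathbf{1}}
\newcommand{\an}{\mathrm{an}}

\title[Descent along Proper Morphisms]{Descent for Algebraic Cobordism along Proper Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the proper morphisms for which the descent sequence in algebraic cobordism is exact, with coefficients in any algebra over the Lazard ring. For an arbitrary proper surjection we find the optimal exponents of the homology of the sequence. Exactness for projective envelopes is due to Gonz\'alez and Karu. As an application, we prove the Bondal--Orlov localization conjecture on the level of Grothendieck groups.
\end{abstract}
\maketitle

\section{Introduction}

Schemes are separated and of finite type over a field $k$, and varieties are integral. Except in Theorem~\ref{thm-p} and Section~\ref{sec-p}, the field has characteristic zero. A proper morphism $\pi:Y\to X$ and a theory $A_*$ with proper push-forwards give a complex, the \emph{descent sequence}
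\begin{equation}\label{eq-seq}
A_*(Y\times_X Y)\xrightarrow{p_{1*}-p_{2*}} A_*(Y)\xrightarrow{\pi_*}A_*(X)\longrightarrow 0.
\end{equation}
One calls $\pi$ an envelope if the fiber $Y_x$ over every point $x\in X$, closed or not, has a $k(x)$-rational point.

For projective envelopes, (\ref{eq-seq}) is exact for the Chow groups $\CH_*$ and for the Grothendieck group $G_0$ of coherent sheaves by Gillet \cite{Gillet}. Gonz\'alez and Karu \cite[Theorem~1.1]{GK} showed the same for the algebraic cobordism $\Omega_*$ of Levine and Morel \cite{LM}. In this article we treat all proper morphisms: we decide when the sequence is exact, and how far from exact it can be.

Let $\LL$ be the Lazard ring, which is the cobordism ring of every field of characteristic zero. For $x\in X$, let $I(x)\subset\LL$ be the ideal generated by the classes of the smooth projective $k(x)$-varieties that admit a $k(x)$-morphism to $Y_x$. Its degree zero part is generated by the index $\ind(x)$, the greatest common divisor of the degrees of the closed points of $Y_x$.

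\begin{theorem}\label{thm-main}
Let $\pi:Y\to X$ be proper, let $R$ be a commutative $\LL$-algebra, and let $A_*=\Omega_*\otimes_\LL R$. The following are equivalent.
\begin{enumerate}[(a)]
\item The sequence (\ref{eq-seq}) is exact.
\item The map $\pi_*:A_*(Y)\to A_*(X)$ is surjective.
\item $I(x)R=R$ for every $x\in X$.
\end{enumerate}
For $\Omega_*$ and for $\CH_*$, condition (c) says that every fiber has a zero-cycle of degree one. For $G_0$, it says that every group $G_0(Y_x)$ contains a class of Euler characteristic one.
\end{theorem}

No base change is involved in (b). Thus the cobordism sequence is exact if and only if the single map $\CH_*(Y)\to\CH_*(X)$ is onto, and then it stays exact after every base change.

Now let $\pi$ be any proper surjection. Denote the homology groups of the descent sequence for $\Omega_n$ by
\[ Q_n(\pi)=\Coker\pi_*,\qquad M_n(\pi)=\Ker\pi_*/\Img(p_{1*}-p_{2*}). \]
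The indices $\ind(x)$ have a least common multiple $N=N(\pi)\geq 1$, and we put
\[ \tau_n(N)=\prod_{p\mid N,\ p\text{ prime}} p^{\lfloor n/(p-1)\rfloor}. \]

\begin{theorem}\label{thm-bound}
Let $\pi:Y\to X$ be proper and surjective, $N=N(\pi)$, and $n\geq 0$.
\begin{enumerate}[(a)]
\item The group $Q_n(\pi)$ is annihilated by $N\tau_n(N)$.
\item The group $M_n(\pi)$ is annihilated by $N^2\tau_n(N)$.
\item If $X$ is smooth, then $M_n(\pi)$ is annihilated by $N\tau_n(N)$.
\end{enumerate}
The three bounds are optimal for all $N$ and $n$. Each is the order of an element for some finite morphism of projective schemes with $N(\pi)=N$, over a purely transcendental extension of any given field of characteristic zero.
\end{theorem}

The bounds do not depend on the dimensions of $X$ and $Y$. An envelope has $N=1$, so either theorem contains the one of Gonz\'alez and Karu.

Our application uses Theorem~\ref{thm-main} for $G_0$. Write $D^b$ for the bounded derived category of coherent sheaves. Bondal and Orlov \cite{BO} conjectured that a resolution of rational singularities $\pi:Y\to X$ induces an equivalence $D^b(Y)/\Ker R\pi_*\to D^b(X)$. Mauri and Shinder \cite{MS} proved that the induced map of Grothendieck groups is surjective, more generally whenever $Y$ is smooth and $R\pi_*\cO_Y=\cO_X$. We show that it is bijective, with no smoothness assumption.

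\begin{theorem}\label{thm-BO}
Let $\pi:Y\to X$ be proper with $R\pi_*\cO_Y=\cO_X$. Then (\ref{eq-seq}) is exact for $G_0$, and the kernel of $G_0(Y)\to G_0(X)$ is generated by the classes of objects $\cF\in D^b(Y)$ with $R\pi_*\cF=0$. Hence
\[ K_0\bigl(D^b(Y)/\Ker R\pi_*\bigr)\cong G_0(X). \]
\end{theorem}

Such a morphism may have fibers of index greater than one. An example is the resolution of the cone over a conic without rational points.

In positive characteristic one can keep the definition of $\Omega_*$ by smooth cycles, or use the Borel--Moore homology $\Omega'_n(X)=\MGL^{\mathrm{BM}}_{2n,n}(X)$ of Voevodsky's cobordism spectrum. Levine \cite{Levine} proved that the two agree on quasiprojective schemes in characteristic zero.

\begin{theorem}\label{thm-p}
Let $k$ be any field.
\begin{enumerate}[(a)]
\item The three conditions of Theorem~\ref{thm-main} are equivalent for $\Omega'_*\otimes_\LL R$, with $I(x)$ replaced by the image $I'(x)$ of $\Omega'_*(Y_x)\to\Omega'_*(x)=\LL$, computed over $k(x)$. In particular, (\ref{eq-seq}) is exact for $\Omega'_*$ if and only if every fiber has a zero-cycle of degree one.
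\item If $k$ is imperfect, there is a projective envelope for which (\ref{eq-seq}) is not exact for $\Omega_*$.
\end{enumerate}
\end{theorem}

When the characteristic is not inverted, part (a) uses the recent integral Hopkins--Morel theorem of Bachmann and Hopkins \cite{BH}. We do not settle the case of smooth cycles over a perfect field of positive characteristic, and we prove Theorem~\ref{thm-bound} only in characteristic zero.

Several extensions of Gillet's theorem were known. Kimura \cite{Kimura} treated proper surjections for rational Chow groups, and Anderson \cite{Anderson} treated envelopes in connective K-theory. For a prime $\ell$ invertible in $k$, descent for Kelly's $\ell$dh covers \cite{Kelly} was proved by Geisser \cite{Geisser} in motivic homology, and by Haine and Pstr\k{a}gowski \cite[Theorem~5.2.3]{HP} in orientable Borel--Moore homology. The last result is the closest to ours. Together with \cite{Levine,Hoyois}, it can be used to deduce that fibers of index prime to $\ell$ suffice for exactness after localization at $\ell$. We therefore do not claim as new the implication (c)$\Rightarrow$(a) of Theorem~\ref{thm-main} when the indices are invertible in $R$. What we add to it is the converse, the case of general $R$, the case where $\ell$ is the characteristic, and Theorems~\ref{thm-bound} and~\ref{thm-BO}.

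\section{Background on Algebraic Cobordism}\label{sec-back}

\subsection{Cycles and Relations}
We use the presentation of Levine and Pandharipande \cite{LP}. A \emph{cycle} on $X$ is a proper morphism $f:W\to X$ from a smooth quasiprojective variety; such a morphism is projective. The group $\Omega_*(X)$, graded by $\dim W$, is the quotient of the free abelian group $\Mp(X)$ on isomorphism classes of cycles by the double point relations
\[ [W_\infty\to X]-[D_1\to X]-[D_2\to X]+[\PP(\cO_{D_1\cap D_2}(D_1)\oplus\cO)\to X]. \]
Here $W\to X\times\PP^1$ is a cycle, the fiber $W_\infty$ is a smooth divisor, and the fiber over $0$ is a sum $D_1+D_2$ of transverse smooth divisors. We write $1_W$ for the class of the identity of $W$.

Composition defines push-forward along every proper morphism, as noted in \cite{GKproj}. Cycles are projective and generate the groups. Hence the compatibilities with projective push-forward that we quote from \cite{LM} hold for proper push-forward as well.

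The ring $\Omega_*(\Spec k)$ is $\LL$, compatibly with field extensions, and the map $\Omega_*\otimes_\LL\LL/\LL_{>0}\to\CH_*$ is an isomorphism \cite[Chapter~4]{LM}. In particular $\Omega_0=\CH_0$. Sending $[f:W\to X]$ to $[Rf_*\cO_W]$ defines a map $\Omega_*\to G_0$ that commutes with push-forward. It identifies $G_0$ with $\Omega_*\otimes_\LL\ZZ$, where now $\LL\to\ZZ$ is $[V]\mapsto\chi(\cO_V)$; see \cite{Dai,GKK}.

\begin{lemma}\label{lem-glue}
Let $M$ be an $\LL$-module and $h:\Mp(X)\to M$ a homomorphism. Suppose that for every cycle $f:W\to X$ the map $h\circ f_*$ descends to an $\LL$-linear map $\Omega_*(W)\to M$. Then $h$ descends to an $\LL$-linear map $\Omega_*(X)\to M$.
\end{lemma}

\begin{proof}
If $W\to X\times\PP^1$ defines a double point relation, its first component $f$ is a cycle on $X$. The relation is the image under $f_*$ of the relation defined by the graph $W\to W\times\PP^1$, so $h$ kills it. Linearity follows because the images of the $\LL$-linear maps $f_*$ generate $\Omega_*(X)$.
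\end{proof}

The idea of recovering $\Omega_*(X)$ from the smooth varieties over $X$ appears in Vishik's work \cite{Vishik}.

\subsection{The Generic Degree}\label{sec-deg}
For a variety $Z$, taking generic fibers defines an $\LL$-linear map
\[ \deg_Z:\Omega_*(Z)\to\Omega_*(\Spec k(Z))=\LL. \]
Let $W$ be a smooth quasiprojective variety and $\alpha\in\Omega_*(W)$. The generalized degree formula \cite[Theorem~4.4.7]{LM} says that $\alpha-\deg_W(\alpha)1_W$ is an $\LL$-linear combination of cycles of dimension less than $\dim W$. These cycles are nilpotent in the commutative ring $\Omega_*(W)$, because $\Omega_j=0$ for $j<0$. Hence an element of $\Omega_*(W)\otimes_\LL R$ of generic degree $1$ is a unit.

For $T\to X$ we write $Y_T=T\times_XY$, with projection $\pi_T:Y_T\to T$.

\begin{lemma}\label{lem-ideal}
If $Z$ is the closure of $x\in X$, then $\deg_Z(\pi_{Z*}\Omega_*(Y_Z))=I(x)$. If $t\in T$ maps to $x$, then $I(x)\subset I(t)$, where $I(t)$ is formed for $\pi_T$.
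\end{lemma}

\begin{proof}
The fiber over $x$ of a cycle on $Y_Z$ is smooth and projective over $k(x)$ and maps to $Y_x$. Conversely, a smooth projective variety mapping to $Y_x$ spreads out to a cycle on $Y_U$ for some smooth affine open $U\subset Z$. The class of this cycle extends to $Y_Z$ by the localization theorem \cite[Theorem~3.2.7]{LM}. The second statement follows by extension of scalars.
\end{proof}

\subsection{Products over a Smooth Base}\label{sec-prod}
Let $W$ be a smooth quasiprojective variety with diagonal $\delta$, and let $T,T'$ be schemes over $W$. The refined pull-back of \cite[Section~6.6]{LM} gives an $\LL$-bilinear product
\[ \Omega_*(T)\times\Omega_*(T')\to\Omega_*(T\times_WT'),\qquad \alpha\cdot\beta=\delta^!(\alpha\times\beta). \]
It commutes with proper push-forward over $W$ in each variable, and for $T=T'=W$ it is the ring structure. We have $\alpha\cdot1_W=\alpha$ by functoriality of refined pull-backs, since $\delta$ is a section of the first projection.

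\subsection{Change of Orientation}\label{sec-twist}
Let $B=\ZZ[m_1,m_2,\ldots]$ with $m_i$ in degree $i$, and let $\lambda(t)=t+\sum m_it^{i+1}$. By Lazard's theorem, the formal group law $F(u,v)=\lambda^{-1}(\lambda(u)+\lambda(v))$ is classified by an inclusion of graded rings $\LL\subset B$. Since $\lambda'(t)$ is the reciprocal of $\frac{\partial F}{\partial v}(t,0)$, we have $(i+1)m_i\in\LL$. The next lemma is a standard consequence of Quillen's twisting construction.

\begin{lemma}\label{lem-twist}
There is a graded isomorphism $\Omega_*(X)\otimes_\LL B\cong\CH_*(X)\otimes_\ZZ B$ commuting with proper push-forward.
\end{lemma}

\begin{proof}
By \cite[Theorem~7.1.3]{LM}, the left side is the initial $B$-linear oriented Borel--Moore homology theory with formal group law $F$. The right side is the initial one with the additive law. Twisting by $\lambda$ \cite[Section~7.4]{LM} keeps the groups and push-forwards of a theory, and modifies its pull-backs so that each first Chern class operator $c$ becomes $\lambda(c)$. This is a functor from theories with law $F$ to theories with the additive law, and twisting by $\lambda^{-1}$ is inverse to it. It therefore takes one initial object to the other.
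\end{proof}

\section{Proof of the Exactness Criterion}\label{sec-main}

Fix $\pi$ and $A_*=\Omega_*\otimes_\LL R$. For a scheme $T$ over $X$, set
\[ \bar A_*(T)=\Coker\bigl(p_{1*}-p_{2*}:A_*(Y_T\times_TY_T)\to A_*(Y_T)\bigr). \]
Push-forward along $\pi_T$ induces $\psi_T:\bar A_*(T)\to A_*(T)$, natural for proper morphisms over $X$. The sequence (\ref{eq-seq}) is exact precisely when $\psi_X$ is an isomorphism. Call a point $x$ \emph{good} if $I(x)R=R$. Both directions of the theorem come from the following statement.

\begin{proposition}\label{prop-smooth}
Let $W\to X$ be a cycle that sends the generic point of $W$ to a good point. Then $\psi_T$ is an isomorphism for every scheme $T$ over $W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-ideal} there is a class $z_0\in A_*(Y_W)$ whose image $u\in A_*(W)$ has generic degree $1$. Then $u$ is a unit, and $z=u^{-1}\cdot z_0$ satisfies $\pi_{W*}z=1_W$.

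For $\alpha\in A_*(T)$, the class $\alpha\cdot z\in A_*(Y_T)$ pushes forward to $\alpha\cdot1_W=\alpha$. So $\psi_T$ is surjective. Next let $\alpha\in A_*(Y_T)$ satisfy $\pi_{T*}\alpha=0$, and consider
\[ \gamma=\alpha\cdot z\in A_*(Y_T\times_WY_W)=A_*(Y_T\times_TY_T). \]
We have $p_{1*}\gamma=\alpha\cdot1_W=\alpha$ and $p_{2*}\gamma=(\pi_{T*}\alpha)\cdot z=0$. Thus $\alpha$ vanishes in $\bar A_*(T)$.
\end{proof}

\subsection{Lifting Cycles}
We prove (c)$\Rightarrow$(a). As in \cite{GK}, we invert $\psi_X$ by lifting each cycle. Proposition~\ref{prop-smooth} takes the place of the blowups used there. All points are good, so we may define
\[ d:\Mp(X)\to\bar A_*(X),\qquad d[f:W\to X]=f_*\psi_W^{-1}(1_W). \]
For a cycle $g:V\to W$, naturality of $\psi$ gives
\[ d[f\circ g]=f_*g_*\psi_V^{-1}(1_V)=f_*\psi_W^{-1}[g]. \]
So $d\circ f_*$ descends to the $\LL$-linear map $f_*\psi_W^{-1}$. By Lemma~\ref{lem-glue}, $d$ induces an $R$-linear map $A_*(X)\to\bar A_*(X)$, and $\psi_X\circ d$ is the identity by construction.

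Let $h:V\to Y$ be a cycle. It defines a section $s:V\to Y_V$, and $\psi_V[s]=1_V$. Hence $d[\pi\circ h]$ is the push-forward of $[s]$ to $Y$, which is $[h]$. These classes generate $\bar A_*(X)$, so $d\circ\psi_X$ is also the identity.

\subsection{An Obstruction to Surjectivity}
We prove (b)$\Rightarrow$(c). Suppose that not all points are good. Among those that are not, choose $x$ whose closure $Z$ has maximal dimension. Define
\[ \epsilon:\Mp(X)\to R/I(x)R \]
by sending $[f:V\to X]$ to $\deg_Z[V\to Z]$ if $f(V)=Z$, and to $0$ otherwise. We check the hypothesis of Lemma~\ref{lem-glue} for a cycle $f:W\to X$.

If $Z\not\subset f(W)$, then $\epsilon\circ f_*=0$. If $Z=f(W)$, then $\epsilon\circ f_*$ is induced by the $\LL$-linear map $\Omega_*(W)\to\Omega_*(Z)\to\LL$. If $Z\subsetneq f(W)$, then the generic point of $f(W)$ is good. Let $V\to W$ be a cycle whose image in $X$ is $Z$. By Proposition~\ref{prop-smooth}, $1_V$ comes from $A_*(Y_V)$. So $[V\to Z]$ comes from $A_*(Y_Z)$, and its generic degree lies in $I(x)R$. Thus $\epsilon\circ f_*=0$ in this case too.

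We obtain an $R$-linear map $\epsilon:A_*(X)\to R/I(x)R\neq0$. It vanishes on $\pi_*A_*(Y)$ by the definition of $I(x)$. It takes the value $1$ on a quasiprojective resolution of singularities of $Z$. Hence $\pi_*$ is not surjective.

\subsection{Completion of the Proof of Theorem~\ref{thm-main}}
The implication (a)$\Rightarrow$(b) is trivial, so it remains to interpret (c). The ideal $I(x)$ is graded, with degree zero part $\ind(x)\ZZ$. For $R=\LL$ and for $R=\LL/\LL_{>0}$, the point $x$ is therefore good if and only if $\ind(x)=1$. For $G_0$, the ideal $I(x)R\subset\ZZ$ is generated by the numbers $\chi(\cO_V)$ for cycles $V\to Y_x$. The classes of these cycles generate $G_0(Y_x)$, so this ideal is the image of $\chi:G_0(Y_x)\to\ZZ$. \qed

\section{The Optimal Exponents}

Let $\pi$ be proper and surjective. A closed point of degree $m$ of $Y_x$ spreads out to a finite flat multisection of degree $m$ over a dense open subset of the closure of $x$. On that subset the index divides $m$. By Noetherian induction $N=N(\pi)$ is finite.

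\subsection{Chow Groups}
We begin with an integral form of Kimura's theorem \cite{Kimura}.

\begin{lemma}\label{lem-chow}
In the descent sequence for $\CH_*$, the cokernel of $\pi_*$ is annihilated by $N$ and the middle homology by $N^2$. If $X$ is smooth, the middle homology is annihilated by $N$.
\end{lemma}

\begin{proof}
We identify subvarieties with their generic points. For each $x\in X$ choose a zero-cycle $z_x$ of degree $N$ on $Y_x$. Setting $\sigma[x]=z_x$ defines a map $\sigma:Z_j(X)\to Z_j(Y)$ of groups of algebraic cycles with $\pi_*\sigma=N$. This bounds the cokernel.

Write $\equiv$ for equality modulo rational equivalence and the image of $p_{1*}-p_{2*}$. We claim that
\begin{equation}\label{eq-sigma}
\sigma\pi_*\alpha\equiv N\alpha\qquad\text{for all }\alpha\in Z_j(Y).
\end{equation}
We may take $\alpha=[y]$; let $x=\pi(y)$. Extending scalars in $z_x$ gives a zero-cycle on $p_1^{-1}(y)=Y_x\otimes_{k(x)}k(y)$, which we view as a $j$-cycle $c$ on $Y\times_XY$. Then $p_{1*}c=N[y]$. If $k(y)/k(x)$ is finite, $p_{2*}c=[k(y):k(x)]z_x$. Otherwise the components of $z_x$ have dimension less than $j$, and $p_{2*}c=0$. In both cases $p_{2*}c=\sigma\pi_*[y]$, which proves the claim.

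Let $w\in X$ have dimension $j+1$, let $\varphi\in k(w)^*$, and write $z_w=\sum n_i[y_i]$. The cycle $r=\sum n_i\dv_{y_i}(\varphi)$ is rationally trivial, and $\pi_*r=N\dv(\varphi)$ by \cite[Proposition~1.4]{Fulton}. By (\ref{eq-sigma}),
\[ N\sigma(\dv\varphi)=\sigma\pi_*r\equiv Nr\equiv0. \]
Therefore, if $\pi_*\alpha$ is rationally trivial, then $N^2\alpha\equiv N\sigma\pi_*\alpha\equiv0$.

Finally, let $X$ be smooth and, as we may assume, connected. Put $z=\sigma[X]$. If $\pi_*\alpha=0$ in $\CH_*(X)$, the refined product $\gamma=\alpha\cdot z\in\CH_*(Y\times_XY)$ of \cite[Chapter~8]{Fulton} satisfies $p_{1*}\gamma=N\alpha$ and $p_{2*}\gamma=0$.
\end{proof}

\subsection{Todd Denominators}
Let $\tau_n=\prod_pp^{\lfloor n/(p-1)\rfloor}$, the product taken over all primes. These numbers are familiar from the comparison of complex bordism with homology; see for instance \cite{Smith}.

\begin{lemma}\label{lem-todd}
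Multiplication by $\tau_n$ on $\Omega_n(X)$ factors through $\bigoplus_{j=0}^n\CH_j(X)\otimes B_{n-j}$ by maps that commute with proper push-forward.
\end{lemma}

\begin{proof}
The $p$-adic valuation of $i+1$ is at most $i/(p-1)$. Hence $(i_1+1)\cdots(i_r+1)$ divides $\tau_n$ whenever $i_1+\cdots+i_r\leq n$. Since $(i+1)m_i\in\LL$, it follows that $\tau_nB_i\subset\LL$ for $i\leq n$. As $\Omega_j=0$ for $j<0$, the formula $\alpha\otimes b\mapsto(\tau_nb)\alpha$ gives a well-defined map
\[ (\Omega_*(X)\otimes_\LL B)_n\to\Omega_n(X). \]
Its composition with $\alpha\mapsto\alpha\otimes1$ is multiplication by $\tau_n$. Now apply Lemma~\ref{lem-twist}.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm-bound}]
The groups $B_i$ are free. By Lemma~\ref{lem-todd}, multiplication by $\tau_n$ on the descent sequence for $\Omega_n$ factors through a direct sum of descent sequences for Chow groups. Lemma~\ref{lem-chow} then gives (a), (b) and (c) with $\tau_n$ in place of $\tau_n(N)$. Theorem~\ref{thm-main} with $R=\LL[1/N]$ shows that every element of $Q_n(\pi)$ and $M_n(\pi)$ is killed by a power of $N$. So the primes that do not divide $N$ can be removed from $\tau_n$.
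\end{proof}

\subsection{Generic Hypersurfaces}
We will bound orders from below by mapping to $G_0$. Fix $N\geq2$, $n\geq0$ and a field $k_0$ of characteristic zero. Let
\[ k=k_0(s,c_\mu,c'_\mu),\qquad E=k(s^{1/N}), \]
where $s,c_\mu,c'_\mu$ are independent variables and $\mu$ runs over the monomials of degree $N$ in $n+2$ variables. Let $H,H'\subset\PP^{n+1}_k$ be the hypersurfaces $\sum c_\mu\mu=0$ and $\sum c'_\mu\mu=0$. They are smooth varieties that miss the point $o=(0:\cdots:0:1)$. Projection from $o$ gives finite flat maps $h:H\to\PP^n$ and $h':H'\to\PP^n$ of degree $N$.

Put $S=G_0(\PP^n)=\ZZ[t]/(t^{n+1})$, where $t=1-[\cO(-1)]$. The sheaves $h_*\cO_H$ and $h'_*\cO_{H'}$ are isomorphic to $\bigoplus_{i=0}^{N-1}\cO(-i)$, whose class is
\[ g=\sum_{i=0}^{N-1}(1-t)^i. \]
Note that $g$ is a unit in $S\otimes\QQ$.

\begin{lemma}\label{lem-images}
The images in $S$ of $G_0(H)$, $G_0(H_E)$ and $G_0(H\times_{\PP^n}H')$ under push-forward are $gS$, $NgS$ and $g^2S$, respectively.
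\end{lemma}

\begin{proof}
Work over $k_1=k_0(s,c'_\mu)$. The scheme $L=\PP^{n+1}\smallsetminus\{o\}$ is a line bundle over $\PP^n$. The universal hypersurface $\mathcal H\subset L\times\Spec k_1[c_\mu]$ is a vector bundle over $L$, and $H$ is its generic fiber over $\Spec k_1[c_\mu]$. By homotopy invariance and localization, pull-back
\[ G_0(T)\to G_0(T\times_{\PP^n_{k_1}}H) \]
is surjective for every scheme $T$ over $\PP^n_{k_1}$. The same argument over $k_0(s)$ shows that $G_0$ of the $k_1$-variety $\sum c'_\mu\mu=0$ is generated by the pull-backs of the $\cO(i)$. Now take for $T$ the schemes $\PP^n_{k_1}$, $\PP^n_{k_1(s^{1/N})}$ and this variety. We find that the three groups in the statement are generated by the pull-backs of the $\cO(i)$. The projection formula finishes the proof.
\end{proof}

The next computation is classical in the K-theory of lens spaces.

\begin{lemma}\label{lem-order}
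An integer $m$ that lies in $gS$ is divisible by $N\tau_n(N)$.
\end{lemma}

\begin{proof}
The assumption says that the coefficients of $1,t,\ldots,t^n$ in the power series $m/g(t)$ are integers. We have
\[ g(t)=N\prod_{\zeta^N=1,\ \zeta\neq1}\Bigl(1-\frac{t}{1-\zeta}\Bigr). \]
Let $p\mid N$, and let $v$ be a valuation of $\overline\QQ$ with $v(p)=1$. Then $v(1-\zeta)\leq1/(p-1)$, with equality exactly when $\zeta$ has order $p$. Fix $\zeta_p$ of order $p$ and put $\varpi=1-\zeta_p$. The polynomial $g(\varpi u)/N$ has $v$-integral coefficients. Since $(1-\zeta_p^a)/\varpi$ reduces to $a$, the reduction of this polynomial is
\[ \prod_{a=1}^{p-1}(1-u/a)=1-u^{p-1}. \]
So the coefficient of $u^{j(p-1)}$ in $N/g(\varpi u)$ is a $v$-unit. Equivalently, the coefficient of $t^{j(p-1)}$ in $1/g(t)$ has valuation $-v(N)-j$. Taking $j=\lfloor n/(p-1)\rfloor$ gives $v(m)\geq v(N)+\lfloor n/(p-1)\rfloor$.
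\end{proof}

\subsection{Completion of the Proof of Theorem~\ref{thm-bound}}
We give three examples. In each of them every fiber contains a finite scheme of degree $N$, and the generic fibers consist of points of degree $N$. Thus $N(\pi)=N$.

\medskip\noindent\emph{The bound (a).} Take $\pi=h$. If $m\cdot1_{\PP^n}\in h_*\Omega_n(H)$, then $m\in gS$ by Lemma~\ref{lem-images}. Hence $N\tau_n(N)$ divides $m$.

\medskip\noindent\emph{The bound (c).} Take $Y=H\sqcup H'\to\PP^n$ and $\alpha=1_H-1_{H'}$. The smooth divisors $H$ and $H'$ are linearly equivalent on the blowup of $\PP^{n+1}$ at $o$, so they have the same cobordism class there. The blowup is projective over $\PP^n$, hence $\pi_*\alpha=0$.

Map $\Omega_n(Y)$ to $S$ by projecting to the summand $\Omega_n(H)$ and pushing forward. The class $\alpha$ goes to $g$. The image of $p_{1*}-p_{2*}$ goes into $g^2S$, because only the two mixed parts of $Y\times_{\PP^n}Y$ contribute. If $m\alpha=0$ in $M_n(\pi)$, we get $mg\in g^2S$. So $m\in gS$, and $N\tau_n(N)$ divides $m$.

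\medskip\noindent\emph{The bound (b).} Choose an elliptic curve over $\QQ$ with a rational point $P$ of infinite order, and let $C$ be its base change to $k$. Let $O$ be the origin and $P_N$ the $N$-th multiple of $P$. Let $\Gamma$ be the projective nodal curve obtained from $C\sqcup\PP^1$ by gluing $O$ to $0$ and $P_N$ to $\infty$. The scheme $X=\PP^n\times\Gamma$ has components $X_1=\PP^n\times C$ and $X_2=\PP^n\times\PP^1$. Let $Y=Y_1\sqcup Y_2$, where
\[ Y_1=\PP^n_E\times_kC\to X_1,\qquad Y_2=H\times\PP^1\to X_2, \]
and consider
\[ \alpha=[\PP^n_E\times P\to Y_1]-[\PP^n_E\times O\to Y_1]\in\Omega_n(Y). \]
The class $\pi_*\alpha$ is the exterior product of $1_{\PP^n}$ with
\[ N([P]-[O])=[P_N]-[O]=[\infty]-[0]=0\in\CH_0(\Gamma)=\Omega_0(\Gamma). \]
So $\alpha$ defines an element of $M_n(\pi)$.

Pushing forward from $Y_i$ to $X_i$ defines a map
\[ \theta:\Omega_n(Y)\to G_0(X_1)\oplus G_0(X_2)=\bigl(S\otimes G_0(C)\bigr)\oplus\bigl(S\otimes G_0(\PP^1)\bigr). \]
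Let $\xi=[\cO_P]-[\cO_O]\in G_0(C)$. This class has infinite order, and $N\xi=[\cO_{P_N}]-[\cO_O]$. We have $\theta(\alpha)=(N\otimes\xi,0)$.

The map $\theta\circ(p_{1*}-p_{2*})$ vanishes on $Y_i\times_XY_i=Y_i\times_{X_i}Y_i$. Each of $Y_1\times_XY_2$ and $Y_2\times_XY_1$ consists of two copies of $H_E$, one over each node. Suppose that $m\alpha=0$ in $M_n(\pi)$. By Lemma~\ref{lem-images} there are $a,b\in NgS$ with
\[ mN\otimes\xi=a\otimes[\cO_O]+b\otimes[\cO_{P_N}],\qquad 0=a\otimes[\cO_0]+b\otimes[\cO_\infty]. \]
The second equation gives $a=-b$, and the first becomes $mN\otimes\xi=Nb\otimes\xi$. Since $S$ is free and $\xi$ has infinite order, $m=b\in NgS$. Thus $m/N$ is an integer in $gS$, and $N^2\tau_n(N)$ divides $m$ by Lemma~\ref{lem-order}. \qed

\section{An Application to Rational Singularities}

In this section $\pi$ is proper and $R\pi_*\cO_Y=\cO_X$.

\subsection{Du Bois Complexes}
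To a scheme $T$ with a closed subscheme $Z$ one attaches, using hyperresolutions, the Du Bois complex $\DB_{T,Z}\in D^b(T)$. It is written $\DB_T$ if $Z$ is empty. We use the following properties; see \cite{DuBois,Kovacs} and \cite[Sections~2 and~3]{KS}.
\begin{enumerate}[(D1)]
\item It depends only on the reduced schemes, is contravariant in the pair, and commutes with localization and with extension of the ground field.
\item There is a natural map from the ideal sheaf $\mathcal I_Z$ to $\DB_{T,Z}$. It is an isomorphism if $T$ is smooth and $Z$ is a reduced, possibly empty, divisor with strict normal crossings.
\item If $k=\CC$, $T$ is complete and $j$ is the inclusion of $T\smallsetminus Z$, then $j_!\CC\to\mathcal I_Z^\an\to(\DB_{T,Z})^\an$ is surjective on hypercohomology.
\item It commutes with pull-back to a cyclic cover branched along a general member of a base point free linear system. Indeed, hyperresolutions pull back to hyperresolutions by Bertini's theorem.
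\end{enumerate}

When $V$ is a point, the next proposition is essentially the Hodge-theoretic step of \cite{MS}, which goes back to Steenbrink. To pass to families we borrow the cyclic cover and duality argument from the injectivity theorem of Kov\'acs and Schwede \cite{KS}.

\begin{proposition}\label{prop-DB}
Let $f:V\to X$ be a morphism from a smooth quasiprojective variety such that $\pi_V:Y_V\to V$ has a section. Then $\cO_V\to R\pi_{V*}\DB_{Y_V}$ is an isomorphism.
\end{proposition}

\begin{proof}
By (D1) we may descend to a finitely generated field and then assume $k=\CC$. Choose a smooth projective compactification $j:V\to\bar V$ whose boundary $D$ has strict normal crossings. Choose a proper morphism $\bar\pi:\bar Y\to\bar V$ that restricts to $\pi_V$ over $V$. By (D1) and (D2), the map in the statement extends to
\[ u:\cO_{\bar V}(-D)\to\cF:=R\bar\pi_*\DB_{\bar Y,\bar\pi^{-1}(D)}. \]

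We first show that $u$ is surjective on hypercohomology. By (D3) this is true for the map $j_!R\pi_{V*}\CC\to\cF^\an$. Its adjoint is $R\pi_{V*}\CC\to\cF^\an|_V$. By topological proper base change and relative GAGA, the adjoint factors as
\[ R\pi_{V*}\CC=f^{-1}R\pi_*\CC\to f^{-1}R\pi_*\cO_Y^\an=f^{-1}\cO_X^\an\to\cO_V^\an\xrightarrow{u}\cF^\an|_V. \]
By adjunction, $j_!R\pi_{V*}\CC\to\cF^\an$ factors through $u$. The claim follows by GAGA.

Let $L$ be very ample on $\bar V$ and $m\geq1$. Let $\rho:\bar V_1\to\bar V$ be the double cover defined by a general section of $L^{2m}$. The previous paragraph applies equally to $\rho^{-1}(V)\to X$. By (D4) and flat base change, the corresponding map on $\bar V_1$ is $\rho^*u$. Since $\rho_*\rho^*u=u\oplus(u\otimes L^{-m})$, the map $u\otimes L^{-m}$ is surjective on hypercohomology.

Let $u^\vee$ be the derived dual of $u$. By Serre duality, $u^\vee\otimes\omega_{\bar V}\otimes L^m$ is injective on hypercohomology. For $m\gg0$, Serre vanishing identifies hypercohomology with the global sections of the twisted cohomology sheaves. Hence $u^\vee$ is injective on cohomology sheaves. Over $V$, the section of $\pi_V$ provides a left inverse to $u$, so $u^\vee|_V$ is also surjective on cohomology sheaves. Thus $u^\vee|_V$ and $u|_V$ are isomorphisms.
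\end{proof}

\subsection{Proof of Theorem~\ref{thm-BO}}
Let $x\in X$. Choose a closed point $y\in Y_x$ and a smooth affine dense open subset $V$ of its closure in $Y$. Proposition~\ref{prop-DB} applies to $V\to X$. Restricting to the generic point of $V$ and using (D1), we get
\[ R\Gamma(Y_x,\DB_{Y_x})\otimes_{k(x)}k(y)\cong k(y). \]
So $[\DB_{Y_x}]\in G_0(Y_x)$ has Euler characteristic one. By Theorem~\ref{thm-main}, the descent sequence for $G_0$ is exact.

The group $G_0(Y\times_XY)$ is generated by the classes of cycles $(f_1,f_2):V\to Y\times_XY$. By exactness, $\Ker\pi_*$ is generated by the differences
\[ [Rf_{1*}\cO_V]-[Rf_{2*}\cO_V]. \]
Fix such a cycle, put $f=\pi f_1=\pi f_2$, and let $q:Y_V\to Y$ be the projection, which is proper. Each $f_i$ defines a section $s_i$ of $\pi_V$. Let $\mathcal K_i\in D^b(Y_V)$ be a cone of $\DB_{Y_V}\to s_{i*}\cO_V$. After applying $R\pi_{V*}$, this map becomes a left inverse of the isomorphism in Proposition~\ref{prop-DB}. Hence $R\pi_{V*}\mathcal K_i=0$, and
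\[ R\pi_*(Rq_*\mathcal K_i)=Rf_*R\pi_{V*}\mathcal K_i=0. \]
The difference above equals $[Rq_*\mathcal K_1]-[Rq_*\mathcal K_2]$, which proves the statement about the kernel. Finally, $K_0$ of the Verdier quotient is the cokernel of $K_0(\Ker R\pi_*)\to G_0(Y)$. \qed

\section{Fields of Positive Characteristic}\label{sec-p}

The field $k$ is now arbitrary. The argument of Section~\ref{sec-main} rests on resolution of singularities. We replace it by a nilpotence argument for an Adams tower, of the kind used by Mathew \cite{Mathew}.

\subsection{Borel--Moore Cobordism}
Let $\SH(X)$ be the stable motivic homotopy category, with unit $\one$. For $a:X\to\Spec k$ and $\cF\in\SH(X)$, define $\LL$-modules
\[ H_i(\cF)=\bigoplus_n\Hom\bigl(\cF(n)[2n+i],a^!\MGL\bigr),\qquad H_i(X)=H_i(\one). \]
Thus $\Omega'_*(X)=H_0(X)$. We use three facts.
\begin{enumerate}[(M1)]
\item \emph{Six functors} \cite{CD,Deglise}. For $f:T\to X$ proper, $f_*\one$ is compact and commutes with base change. Fiber products of proper $X$-schemes correspond to tensor products of these objects. We have $H_i(f_*\one)=H_i(T)$, and $\one\to f_*\one$ induces push-forward. For $Z\subset X$ closed with complement $U$, there is a long exact sequence
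\[ \cdots\to H_i(\cF|_Z)\to H_i(\cF)\to H_i(\cF|_U)\to H_{i-1}(\cF|_Z)\to\cdots. \]
\item \emph{Continuity and purity}. Over the generic point $x$ of a variety, the maps from a compact object form the colimit of the maps over its nonempty open subsets $U$ \cite[Section~4.3]{CD}. On a regular affine variety of dimension $d$, the fundamental class gives $a^!\MGL\cong\MGL(d)[2d]$ \cite[Theorem~C.1]{DFJK}. So for compact $\cF$ we have $\varinjlim H_i(\cF|_U)=H_i(\cF|_x)$, where the right side is computed over $k(x)$ and its grading is shifted by $d$.
\item \emph{Coefficients}. Over any ground field $F$, we have $H_0(\Spec F)=\LL$ and $H_i(\Spec F)=0$ for $i<0$. This is the standard consequence \cite[Section~8]{Hoyois} of the Hopkins--Morel isomorphism $\MGL/(a_1,a_2,\ldots)\cong H\ZZ$, where the $a_i$ are polynomial generators of $\LL$. That isomorphism is proved in \cite{Hoyois} away from the characteristic and in \cite{BH} integrally.
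\end{enumerate}
If the characteristic exponent is invertible in $R$, one may invert it throughout, and \cite{BH} is not needed.

By (M2) and (M3), a class in $H_i(X)$ with $i<0$ vanishes on a nonempty open subset. Localization and Noetherian induction give
\begin{equation}\label{eq-van}
H_i(X)=0\qquad\text{for } i<0.
\end{equation}
In particular, restriction of $\Omega'_*$ to an open subset is surjective.

The same induction shows that $\Omega'_n(X)=0$ for $n<0$, and that $\Omega'_0(X)$ is generated by the fundamental classes of closed points. Such a class pushes forward to the degree of the point in $\LL_0=\ZZ$. For a simple extension this is the formula $c_1(\cO(m))=m\,c_1(\cO(1))$ on $\PP^1$, and the general case follows by transitivity. Hence the graded ideal $I'(x)$ has degree zero part $\ind(x)\ZZ$. This reduces the last sentence of Theorem~\ref{thm-p}(a) to the equivalence of the three conditions.

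\subsection{The Defect Groups}
Let $\cA=\pi_*\one$, a commutative ring object, and form the triangle
\[ J\xrightarrow{e}\one\xrightarrow{\eta}\cA\xrightarrow{\partial}J[1]. \]
For a locally closed $T\subset X$, define
\[ D_i(T)=\varinjlim_sH_i(J^{\otimes s}|_T), \]
with transition maps induced by $e\otimes1$. These groups inherit the localization sequences of (M1).

\begin{lemma}\label{lem-defect}
In the descent sequence for $\Omega'_*$, the cokernel of $\pi_*$ is $D_0(X)$, and the middle homology is a quotient of $D_1(X)$.
\end{lemma}

\begin{proof}
Multiplication splits $1\otimes\eta:\cA\to\cA\otimes\cA$. So $\cA\otimes J[1]$ is a direct summand of $\cA\otimes\cA$, and by induction $\cA\otimes J^{\otimes s}[s]$ is a direct summand of $\cA^{\otimes(s+1)}$. Applying (\ref{eq-van}) to the fiber powers of $Y$, we get $H_i(\cA\otimes J^{\otimes s})=0$ for $i<s$. The exact sequences
\[ H_i(\cA\otimes J^{\otimes s})\to H_i(J^{\otimes s})\to H_i(J^{\otimes(s+1)})\to H_{i-1}(\cA\otimes J^{\otimes s}) \]
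now show that, for $i\geq0$,
\[ D_i(X)=\Coker\bigl(H_i(\cA\otimes J^{\otimes i})\to H_i(J^{\otimes i})\bigr). \]
The case $i=0$ is the first claim.

Composition with $\partial$ maps $H_1(J)=H_0(J[1])$ onto $\Ker\pi_*$. Given $\phi\in H_0(\cA\otimes J[1])$, put
\[ \gamma=\phi\circ(1\otimes\partial)\in H_0(\cA\otimes\cA)=\Omega'_*(Y\times_XY). \]
Then $p_{1*}\gamma=\gamma\circ(1\otimes\eta)=0$, while $p_{2*}\gamma=\phi\circ(\eta\otimes1)\circ\partial$ is the image of $\phi$ in $\Ker\pi_*$. So the surjection from $H_1(J)$ to the middle homology factors through $D_1(X)$.
\end{proof}

\begin{lemma}\label{lem-kill}
Let $u\in I'(x)$ be homogeneous. For every sufficiently small dense open subset $U$ of the closure of $x$, we have $uD_*(U)=0$, and $u\in I'(x')$ for all $x'\in U$.
\end{lemma}

\begin{proof}
We omit twists and shifts, and view $u$ as a map $\one\to\MGL$. It lies in $I'(x)$ if and only if it factors through $\eta$ over $x$, that is, if and only if $u\circ e=0$ over $x$. Since $J$ is compact, $u\circ e=0$ over some $U$. This gives the second claim. For $\phi\in H_i(J^{\otimes s}|_U)$, the image of $u\phi$ in $H_i(J^{\otimes(s+1)}|_U)$ is the composition
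\[ J\otimes J^{\otimes s}\xrightarrow{(u\circ e)\otimes\phi}\MGL\otimes a^!\MGL\longrightarrow a^!\MGL \]
over $U$, which is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-p}}
(a) Let $\mathfrak q$ be a prime ideal of $R$, with inverse image $\mathfrak p\subset\LL$. Call $x$ \emph{bad} if $I'(x)\subset\mathfrak p$, and let $Z$ be the closure of the set of bad points. Lemma~\ref{lem-kill}, localization and Noetherian induction give $D_*(X\smallsetminus Z)_{\mathfrak p}=0$. Therefore
\[ D_*(X)_{\mathfrak p}\cong D_*(Z)_{\mathfrak p}. \]

Suppose that $I'(x)R=R$ for all $x$. Then $Z$ is empty for every $\mathfrak q$. By Lemma~\ref{lem-defect}, the descent sequence for $\Omega'_*$ is exact after localization at $\mathfrak p$. It remains exact after tensoring with $R_{\mathfrak q}$, as the tensor product is right exact. Since $\mathfrak q$ is arbitrary, the sequence for $\Omega'_*\otimes_\LL R$ is exact.

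Suppose instead that some $I'(x)R$ is a proper ideal, and choose $\mathfrak q$ containing it. Then $Z$ is not empty. Let $z$ be a generic point of $Z$. If $z$ were not bad, Lemma~\ref{lem-kill} would give a nonempty open subset of $Z$ without bad points, which is impossible. Restriction maps $\Omega'_*(Z)$ onto $\Omega'_*(z)=\LL$, hence it maps $D_0(Z)$ onto $\LL/I'(z)$. So
\[ D_0(X)\otimes_\LL R_{\mathfrak q}\cong D_0(Z)\otimes_\LL R_{\mathfrak q} \]
has the nonzero quotient $R_{\mathfrak q}/I'(z)R_{\mathfrak q}$. Thus $\pi_*$ is not surjective on $\Omega'_*\otimes_\LL R$.

\medskip
(b) Let $k$ be imperfect of characteristic $p$, and define $\Omega_*$ by cycles and double point relations as in Section~\ref{sec-back}. Choose $c\in k\smallsetminus k^p$ and a closed point of $\PP^2$ with residue field $K=k(c^{1/p})$. Let $\pi:Y\to\PP^2$ be the blowup of this point. The exceptional curve is $C=\PP^1_K$, so $\pi$ is a projective envelope. With degrees taken over $k$, we have $C^2=-p$.

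Let $f:V\to Y$ be a dominant morphism of degree $m$ from a smooth projective surface. The divisor $D=f^*C$ satisfies $D^2=-mp$. It is a scheme over $K$, so $D_{\bar k}$ is flat over $K\otimes_k\bar k\cong\bar k[\varepsilon]/(\varepsilon^p)$. All multiplicities of $D_{\bar k}$ are therefore divisible by $p$. As $V_{\bar k}$ is smooth, $D_{\bar k}$ is $p$ times a Cartier divisor. Hence $p^2$ divides $D^2$, and $p$ divides $m$.

It follows that the composition $\Omega_2(Y)\to\Omega_2(\PP^2)\to\CH_2(\PP^2)=\ZZ$ has image in $p\ZZ$. So $1_{\PP^2}$ is not in the image of $\pi_*$. \qed

\end{document}
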